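\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Optimal loss in Strichartz estimates]{The optimal loss in Strichartz estimates with degenerate hyperbolic trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger equation on an $n$-dimensional warped product with two Euclidean ends and a trapped sphere which is degenerate of order $2m$. For data in one eigenspace of spherical harmonics, Christianson proved $L^pL^q$ Strichartz estimates with a loss of $(n-2)/np+\beta$ angular derivatives. We treat arbitrary data. In a range of admissible pairs containing all those with $p\ge q$, we show that the infimum of the possible losses is $(n-2)(m-1)/np(m+1)$. For data in one eigenspace we find the exact exponent for every admissible pair, with no $\beta$. Both exponents depend on $m$ when $n\ge3$. The main tools are $\ell^2$ decoupling and a local smoothing estimate adapted to each dyadic distance from the trapped set.
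\end{abstract}

\maketitle

\section{Introduction}

Trapped geodesics slow down the dispersion of Schr\"odinger waves, and one would like to know how many derivatives this costs in Strichartz estimates. On non-trapping asymptotically conic manifolds there is no cost \cite{ST,HZ}. The same is true for sufficiently thin hyperbolic trapped sets \cite{BGH}, and for large classes of surfaces that are negatively curved near the trapped set \cite{HSTZ,Zh}. On a compact manifold the cost is at most $1/p$ derivatives \cite{BGT}.

Degenerate hyperbolic trapping lies between these cases. Christianson and Wunsch \cite{CW} introduced a family of examples and found the sharp local smoothing estimate for it. Christianson \cite{Ch} then proved Strichartz estimates on the same manifolds, for data lying in a single eigenspace of spherical harmonics. His exponent does not involve the order of degeneracy, and he conjectured that the loss is governed by the dimension of the trapped set alone. The aim of this paper is to remove the restriction on the data and to determine the loss.

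The geometry is as follows. Fix integers $n,m\ge2$ and let $M=\R_x\times\Sp^{n-1}_\theta$ carry the metric
\[
dx^2+A(x)^2G_\theta,\qquad A(x)=(1+x^{2m})^{1/2m},
\]
where $G_\theta$ is the round metric. The trapped set lies over $x=0$. We call $(p,q)$ \emph{admissible} if $2/p+n/q=n/2$, $p\ge2$ and $2\le q<\infty$. With $\langle D_\theta\rangle=(1-\Delta_{\Sp^{n-1}})^{1/2}$ and $T>0$ fixed, we consider the estimate
\begin{equation}\label{E:main}
\|e^{it\Delta}u_0\|_{L^p([0,T])L^q(M)}\le C\|\langle D_\theta\rangle^su_0\|_{L^2(M)}.
\end{equation}
Let $H_k$ be the projector onto spherical harmonics of degree $k$. The main theorem of \cite{Ch} is that \eqref{E:main} holds uniformly in $k$ when $u_0=H_ku_0$ and $s>(n-2)/np$.

Our main result concerns arbitrary data. Put
\[
q_*=\begin{cases}2(n+1)/(n-1)&\text{if } n\ge4,\text{ or if } n=3\text{ and } m\ge3,\\ 2(n+2)/n&\text{otherwise.}\end{cases}
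\]

\begin{theorem}\label{T:1}
Let $(p,q)$ be admissible and set
\[
s_*=\frac{n-2}{np}\cdot\frac{m-1}{m+1}.
\]
If $q\le q_*$ and $s>s_*$, then \eqref{E:main} holds for all $u_0$. If $s<s_*$, then \eqref{E:main} fails, whatever the value of $q$.
\end{theorem}

In the setting of \cite{Ch} we obtain a complete answer.

\begin{theorem}\label{T:2}
Let $(p,q)$ be any admissible pair. Then \eqref{E:main} holds for all $k$ and all $u_0=H_ku_0$, with $C$ independent of $k$, if and only if
\[
s\ge s_1:=\frac{(n-2)m-n}{np(m+1)}.
\]
\end{theorem}

In high dimensions the estimate of \cite{Ch} extends to all data in the full admissible range.

\begin{theorem}\label{T:3}
If $n\ge5$, then \eqref{E:main} holds with $s=(n-2)/np$ for every admissible pair and all $u_0$.
\end{theorem}

\begin{remark}
For $n\ge3$ and $p<\infty$ the number $s_*$ increases strictly with $m$, so the optimal loss is not determined by the dimension of the trapped set. The exponent $(n-2)/np$ is the limit of both $s_*$ and $s_1$ as $m\to\infty$. For $n=2$, Theorem \ref{T:1} gives the $L^4$ estimate for all data with arbitrarily small loss, and Theorem \ref{T:2} gives a gain of $1/p(m+1)$ derivatives. For $p=2$, the exponent $s_1$ already occurs in \cite{Ch}, with an extra $\beta$ and on time intervals of length $k^{-2/(m+1)}$.

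For arbitrary data, combining \cite{BGT} with local smoothing leads to $s>(m-1)/p(m+1)$; see Lemma \ref{L:BGT}. Theorem \ref{T:1} multiplies this loss by $(n-2)/n$. We do not decide the case $s=s_*$, nor whether $s_*$ is still the threshold for $q>q_*$. Estimates in mixed norms are not fully understood even on tori \cite{BKNO}.
\end{remark}

The proof of Theorem \ref{T:1} uses the decoupling theorem of Bourgain and Demeter \cite{BD} twice. It first separates the directions on the sphere, which reduces matters to a circle, and then separates frequencies on that circle over a polynomially long time. We pass to variable coefficients by induction on scales, an idea from \cite{PS,BHS,ILX}. A reduction from the sphere to the circle was made, by bilinear methods and on unit time intervals, by Huang and Sogge \cite{HS}. The flat model for the second step is the $L^4$ estimate on the cylinder \cite{TT}. Short time estimates are glued by local smoothing as in \cite{ST,BGH,Ch}.

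\section{Reduction in dimension}

By unitarity we may take $T=1$. The case $q=2$ is trivial, so let $q>2$ and put
\[
d=n-1,\qquad \sigma=\frac12-\frac1q,\qquad \delta=\frac{(n-2)\sigma}2=\frac{n-2}{np}.
\]
Then $1/p=n\sigma/2$, $s_*=\delta(m-1)/(m+1)$ and $s_1=\delta-d\sigma/(m+1)$.

The map $u\mapsto v=A^{d/2}u$ is unitary onto $L^2(dx\,d\theta)$, and $\|u\|_{L^q(M)}=\|A^{-d\sigma}v\|_{L^q(dx\,d\theta)}$. It conjugates $-\Delta$ to an operator $P$. Put $\kappa=k+(n-2)/2$. On the range of $H_k$, $P$ acts as
\[
P_\kappa=-\p_x^2+V,\qquad V=\kappa^2A^{-2}+V_2,
\]
where $V_2=\frac d2A''/A+\frac{d(d-2)}4(A'/A)^2-\frac{(n-2)^2}4A^{-2}$. This function is even, and $|V_2^{(j)}|\lesssim\langle x\rangle^{-2-j}$. For admissible $q$, Sogge's bound \cite{So1} reads
\begin{equation}\label{E:Sogge}
\|H_kg\|_{L^q(\Sp^d)}\lesssim\langle k\rangle^\delta\|g\|_{L^2(\Sp^d)}.
\end{equation}

For bounded $k$ the potential is bounded. The free one-dimensional estimate in $L^{2/\sigma}L^q$, together with Duhamel's formula and H\"older's inequality, then gives \eqref{E:main} with any $s$. We therefore fix a large dyadic $\lambda$ and work in the subspace $L^2_\lambda$ on which $\lambda\le\kappa<2\lambda$. There $V>0$. Define
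\[
\mu=\lambda^{1/(m+1)},\quad \ell_0=\mu^{-1},\quad \bar x=\max(|x|,\ell_0),\quad \nu(x)=\lambda\min(\bar x^m,\bar x^{-1}).
\]
Then $\bar x\nu(x)\ge1$, and
\begin{equation}\label{E:V}
|V^{(j)}|\lesssim\nu^2\bar x^{-j}\quad(j\ge1),\qquad -xV'\sim\nu^2\quad(|x|\ge\ell_0).
\end{equation}

We now cut phase space into boxes. For $\ell\in\{\ell_0,2\ell_0,4\ell_0,\dots\}$ let
\[
J_\ell=\{\ell/2<|x|\le\ell\},\qquad J^*_\ell=\{\ell/4\le|x|\le2\ell\},
\]
with the lower bounds omitted when $\ell=\ell_0$. For $\rho\in\{\nu(\ell),2\nu(\ell),4\nu(\ell),\dots\}$ let $\Pi_{\ell,\rho}$ act, for each $\kappa$, as the spectral projector of $P_\kappa$ onto
\[
\{E:\ \rho\le\nu(\ell)+|E-V(\ell)|^{1/2}<2\rho\}.
\]
Thus $\sum_\rho\Pi_{\ell,\rho}=1$ for each $\ell$. We call $(\ell,\rho)$ a \emph{box}. It satisfies $\ell\rho\ge1$, and we attach to it the numbers
\[
\tau=\ell/\rho,\qquad \ell_+=\max(1,\ell),\qquad \Theta=\lambda\tau/\ell_+^2 .
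\]
One may think of $\tau$ as the time a wave spends in the box, and of $\Theta$ as the number of turns it makes around the sphere in that time. If $\ell>1$ then $\Theta\le1$. If $\ell\le1$ and $\rho\le\lambda$, then $\ell\le(\rho/\lambda)^{1/m}$ and $\rho\ge\mu$, so
\begin{equation}\label{E:Theta}
\Theta\le(\lambda/\rho)^{(m-1)/m}\le\lambda^{(m-1)/(m+1)}.
\end{equation}
If $\rho>\lambda$ then again $\Theta\le1$.

Let $\cN_q(\ell,\rho)$ be the norm of
\[
A^{-d\sigma}e^{-itP}\Pi_{\ell,\rho}:\ L^2_\lambda\to L^p([0,1])L^q(J_\ell\times\Sp^d).
\]
The constant in the Strichartz estimate on $L^2_\lambda$ is at most $\sum_{\ell,\rho}\cN_q(\ell,\rho)$.

\section{Strichartz estimates}

\subsection{Local smoothing estimates}
We need a version of the estimates of \cite{CW} that has the right size in every box.

\begin{lemma}\label{L:smooth}
If $f\in L^2_\lambda$ and $v=e^{-itP}\Pi_{\ell,\rho}f$, then for every $j\ge0$
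\[
\|\p_x^jv\|_{L^2(\R_t\times J_\ell^*\times\Sp^d)}\lesssim\rho^j\tau^{1/2}\|f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Since $V$ is even, positive and integrable, $P_\kappa$ is diagonalized, with spectral measure $dE/2\pi$ on $(0,\infty)$, by the real even and odd solutions of
\[
\psi''+Q\psi=0,\qquad Q=E-V,\qquad \lim_{x\to\infty}(E^{1/2}\psi^2+E^{-1/2}\psi'^2)=1.
\]
By Plancherel's theorem in $t$ and orthogonality in $\theta$, it suffices to prove
\begin{equation}\label{E:ode}
\int_{J_\ell^*}(\psi'^2+\rho^2\psi^2)\,dx\lesssim\ell\rho\qquad\text{when }\rho\sim\nu(\ell)+|Q(\ell)|^{1/2}.
\end{equation}
Higher derivatives then follow from the equation, because $|Q^{(j)}|\lesssim\rho^{2+j}$ on $J_\ell^*$. By parity we work on $x\ge0$.

\emph{Step 1.} We claim that if $Q\gtrsim\nu^2$ on $[x_0,\infty)$, then on that interval
\begin{equation}\label{E:LG}
Q^{1/2}\psi^2+Q^{-1/2}\psi'^2\lesssim1.
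\end{equation}
We have $|Q'/Q|\lesssim1/\bar x\lesssim Q^{1/2}$, so the left side is comparable to the Liouville--Green energy
\[
\mathcal E=Q^{1/2}\psi^2+Q^{-1/2}\big(\psi'+Q'\psi/4Q\big)^2 .
\]
This tends to $1$ at infinity and satisfies
\[
|\mathcal E'|\le|Q^{-1/4}(Q^{-1/4})''|\,\mathcal E\lesssim\nu^2\bar x^{-2}Q^{-3/2}\mathcal E .
\]
For $x\le1$ the last coefficient is $O(1/\nu\bar x^2)$, which has bounded integral. For $x\ge x_1=\max(1,x_0)$ we have $Q(x)\ge Q(x_1)\gtrsim\lambda^2/x_1^2$, so the integral there is $O(1/\lambda)$. Gronwall's inequality gives \eqref{E:LG}.

\emph{Step 2.} Let $y=\inf\{x\ge\ell_0:Q(x)\ge0\}$. For $x\ge2y$ we have $Q(x)\ge V(x/2)-V(x)\gtrsim\nu(x)^2$, so \eqref{E:LG} holds there. Integrate the identity
\[
\big(x(\psi'^2+Q\psi^2)+\psi\psi'\big)'=2\psi'^2-xV'\psi^2
\]
over $[0,z]$ with $z\ge2y$. There is no boundary term at $0$. On $[0,\ell_0]$ we have $-xV'\ge-C$, where $C\ll\mu^2$, and Poincar\'e's inequality gives
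\[
\mu^2\int_0^{\ell_0}\psi^2\lesssim\int_0^{2\ell_0}\psi'^2+\mu^2\int_{\ell_0}^{2\ell_0}\psi^2 .
\]
Using \eqref{E:V} on $[\ell_0,z]$, we obtain
\begin{equation}\label{E:virial}
\int_0^z(\psi'^2+\nu^2\psi^2)\,dx\lesssim zQ(z)^{1/2}.
\end{equation}

\emph{Step 3.} If $Q(\ell)\ge C_1\nu(\ell)^2$ with $C_1$ large, then $Q\sim\rho^2$ on $J^*_\ell$ and $y\le\ell$. Hence \eqref{E:LG} holds on $J^*_\ell$ and gives \eqref{E:ode}. If $Q(\ell)<C_1\nu(\ell)^2$ and $y\le4\ell$, then $\rho\sim\nu(\ell)$, and we use \eqref{E:virial} with $z=8\ell$.

Finally let $y>4\ell$. Then $Q(y)=0$, and \eqref{E:virial} with $z=2y$ has right side $O(y\nu(y))$. If $\ell\ge1$, then $y\nu(y)=\ell\nu(\ell)$ and $\rho\sim\nu(\ell)$, so we are done. If $\ell<1$, put $y_1=\min(y,4)$. Then $\rho\sim\nu(y_1)$ and $y\nu(y)\lesssim y_1\rho$. Moreover $Q\le0$ on $[0,y]$, since $V\ge V(\ell_0)-C\ge V(2\ell_0)$ on $[0,\ell_0]$. As $\psi(0)\psi'(0)=0$, both $\psi^2$ and $\psi'^2$ are nondecreasing on $[0,y]$. Therefore
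\[
\int_0^{2\ell}(\psi'^2+\rho^2\psi^2)\le\frac{4\ell}{y_1}\int_{y_1/2}^{y_1}(\psi'^2+\rho^2\psi^2)\lesssim\ell\rho.\qedhere
\]
\end{proof}

Given a box, write $\|g\|_{(N)}=\sum_{j\le N}\rho^{-j}\|\p_x^jg\|_{L^2}$.

\begin{lemma}\label{L:glue}
Let $\widetilde P$ be a self-adjoint operator that agrees with $P$ on functions supported in $J_\ell^*\times\Sp^d$. Let $Y$ be a norm for functions on $J_\ell\times\Sp^d$, and let $p_1\ge2$ and $0<\tau'\le\tau$. Suppose that
\[
\|e^{-it\widetilde P}g\|_{L^{p_1}([0,2\tau'])Y}\le B\|g\|_{(N)}
\]
for all $g$ supported in $J^*_\ell\times\Sp^d$ that involve only the degrees $k$ present in $f\in L^2_\lambda$. Then $v=e^{-itP}\Pi_{\ell,\rho}f$ satisfies, with $I_j=[j\tau',(j+1)\tau']$,
\[
\|v\|_{L^{p_1}(\R)Y}\le\Big(\sum_j\|v\|^2_{L^{p_1}(I_j)Y}\Big)^{1/2}\lesssim_N B(\tau/\tau')^{1/2}\|f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff at scale $\ell$ that equals $1$ on $J_\ell$ and is supported in $J_\ell^*$. Let $\eta\in C_c^\infty(-\frac12,\frac32)$ equal $1$ on $[0,1]$, and set $\eta_j(t)=\eta(t/\tau'-j)$. Then
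\[
F_j:=(i\p_t-\widetilde P)(\eta_j\chi v)=i\eta_j'\chi v+\eta_j(2\chi'\p_xv+\chi''v).
\]
Since $\ell^{-2}\le\rho/\ell\le1/\tau'$, Lemma \ref{L:smooth} gives $\sum_j\int\|F_j\|_{(N)}^2dt\lesssim\tau\tau'^{-2}\|f\|^2$. By Duhamel's formula and Minkowski's inequality,
\[
\|v\|_{L^{p_1}(I_j)Y}\le B\int\|F_j\|_{(N)}dt\lesssim B\tau'^{1/2}\Big(\int\|F_j\|^2_{(N)}dt\Big)^{1/2}.
\]
Now square and sum over $j$.
\end{proof}

Our usual choice of $\widetilde P$ is
\begin{equation}\label{E:model}
\widetilde P_\kappa=-\p_x^2+\widetilde V,\qquad \widetilde V=V(\ell)+\chi_1\,(V-V(\ell)),
\end{equation}
where $\chi_1$ is a cutoff at scale $\ell$ that equals $1$ on $J_\ell^*$ and is supported where $\bar x\sim\ell$. By \eqref{E:V}, $|\p_x^j(\widetilde V-V(\ell))|\lesssim\rho^2\ell^{-j}$ for all $j\ge0$.

\subsection{One spherical harmonic}

\begin{proposition}\label{P:one}
Let $f=H_kf\in L^2_\lambda$, $v=e^{-itP}\Pi_{\ell,\rho}f$ and $I_j=[j\tau,(j+1)\tau]$. For $2\le p_1\le2/\sigma$,
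\[
\Big(\sum_j\|v\|^2_{L^{p_1}(I_j)L^q(J_\ell\times\Sp^d)}\Big)^{1/2}\lesssim\lambda^\delta\tau^{1/p_1-\sigma/2}\|f\|_{L^2}.
\]
\end{proposition}

\begin{proof}
We use Fujiwara's theorem \cite{Fu}: if $U$ is real and ranges over a bounded subset of $C_b^\infty(\R)$, there is $c>0$ such that
\[
\|e^{-it(-h^2\p^2+U)/h}\|_{L^1\to L^\infty}\lesssim(h|t|)^{-1/2},\qquad 0<h\le1,\quad|t|\le c.
\]
In the variables $t/\tau$ and $x/\ell$, the equation for $\widetilde P_\kappa-V(\ell)$ has this form with $h=1/\ell\rho$. Scaling back gives
\[
\|e^{-it\widetilde P_\kappa}\|_{L^1\to L^\infty}\lesssim|t|^{-1/2}\qquad\text{for }|t|\le c\tau .
\]
By \cite{KT} and unitarity, $e^{-it\widetilde P_\kappa}$ is uniformly bounded from $L^2$ to $L^{2/\sigma}([0,2\tau])L^q_x$. Minkowski's inequality extends this to functions with values in $L^2(\Sp^d)$. Now apply \eqref{E:Sogge}, H\"older's inequality in $t$, and Lemma \ref{L:glue} with $\tau'=\tau$.
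\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{T:2}]
For $\ell\le1$ take $p_1=p$. The box contributes $\lambda^\delta(\ell/\rho)^{d\sigma/2}$. Summing over $\rho\ge\lambda\ell^m$ and $\ell\ge\ell_0$ gives $O(\lambda^\delta\mu^{-d\sigma})=O(\lambda^{s_1})$.

For any box we may instead take $1/p_1=\sigma/2+d\sigma/3$, so that $p_1\ge p$. Including the weight $A^{-d\sigma}\sim\ell_+^{-d\sigma}$ and using H\"older's inequality on $[0,1]$, we find that the box contributes at most a constant times
\begin{equation}\label{E:far}
\lambda^\delta(\ell_+^2\rho)^{-d\sigma/3}.
\end{equation}
The sum of \eqref{E:far} over $\ell>1$ and $\rho\ge\lambda/\ell$ is $O(\lambda^{\delta-d\sigma/3})$. This is $O(\lambda^{s_1})$ because $m+1\ge3$.
\end{proof}

\subsection{Arbitrary data}
By the Cauchy--Schwarz inequality in $k$, $\cN_q(\ell,\rho)$ is at most $C\lambda^{1/2}$ times \eqref{E:far}. If $C_0=C_0(n,q)$ is large, the boxes with $\ell_+^2\rho\ge\lambda^{C_0}$ therefore contribute $O(1)$ in total. We discard them, and $O(\log^2\lambda)$ boxes remain.

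\begin{lemma}\label{L:BGT}
For every admissible pair and every remaining box,
\[
\cN_q(\ell,\rho)\lesssim(1+\Theta)^{1/p}\log\lambda .
\]
\end{lemma}

\begin{proof}
Divide the metric on $J_\ell^*\times\Sp^d$ by $\ell_+^2$ and time by $\ell_+^2$. Admissible estimates are invariant under this scaling. For $\ell>1$ the new warping function is $(\ell^{-2m}+x^{2m})^{1/2m}$ on $\frac14\le|x|\le2$. So in all cases the region embeds in a warped product $(\R/10\mathbb Z)\times\Sp^d$, whose metric belongs to a compact family in $C^\infty$. We take for $\widetilde P$ the corresponding conjugated Laplacian.

By \cite{BGT}, on a compact manifold, data of dyadic frequency $\Lambda$ obey the Strichartz estimate without loss on time intervals of length $1/\Lambda$. The proof is a local WKB construction, so the constant is uniform over our family. On an interval of length $t_0=2\tau/\ell_+^2$ the constant is therefore $O((1+\Lambda t_0)^{1/p})$.

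Put $\Lambda_0=\lambda+\ell_+\rho$, so that $\Lambda_0t_0\lesssim1+\Theta$. The piece of $g$ at frequency $\Lambda$ has norm $O(\min(1,\Lambda_0/\Lambda))\|g\|_{(1)}$. Sum over $\Lambda$ and apply Lemma \ref{L:glue} with $\tau'=\tau$.
\end{proof}

Fix a small $\ep>0$ and a power of two $K\sim\lambda^\ep$. From now on implicit constants may depend on $\ep$, but the exponent in $K^C$ depends only on $n$. The next proposition is proved in Section \ref{S:par}.

\begin{proposition}\label{P:key}
Suppose that $\Theta\ge K^2$. Assume either that $\sigma=1/(n+2)$, and put $\Gamma=1$, or that $n\ge3$ and $\sigma=1/(n+1)$, and put $\Gamma=\max(1,\rho^2/\lambda)^{\sigma/2}$. Then
\[
\cN_q(\ell,\rho)\lesssim K^C\,\Gamma\,\Theta^\delta .
\]
\end{proposition}

\begin{proof}[Proof of the estimate in Theorem \ref{T:1}]
It suffices to show that $\cN_q\lesssim K^C\lambda^{s_*}$ for $q=q_*$ and every remaining box. We can then sum over the boxes, interpolate with the $L^\infty L^2$ bound to reach $q<q_*$, and sum over $\lambda$, taking $\ep$ small in terms of $s-s_*$.

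Boxes with $\Theta<K^2$ are covered by Lemma \ref{L:BGT}, so let $\Theta\ge K^2$. For $\sigma=1/(n+2)$, that is $q=2(n+2)/n$, the claim follows from Proposition \ref{P:key} and \eqref{E:Theta}.

Now let $n\ge3$ and $\sigma=1/(n+1)$. Interpolate, by H\"older's inequality, between Proposition \ref{P:key} at $\sigma=1/(n+2)$ and Lemma \ref{L:BGT} at $\sigma=1/n$, giving the latter the weight $n/(2n+2)$. This yields $\cN_q\lesssim K^C\Theta^{(n-1)\sigma/2}$. We also have Proposition \ref{P:key} at $\sigma=1/(n+1)$.

Write $\rho=\lambda^{1-ma}$ with $0\le a\le1/(m+1)$. By \eqref{E:Theta}, $\Theta\le\lambda^{(m-1)a}$. The two bounds together give $\cN_q\lesssim K^C\lambda^{\min(e_1,e_2)\sigma/2}$, where
\[
e_1=(n-1)(m-1)a,\qquad e_2=(n-2)(m-1)a+\max(0,1-2ma).
\]
The function $e_1$ is increasing, $e_2$ is convex, and they agree at $a=1/(3m-1)$. Evaluating $e_2$ there and at $a=1/(m+1)$, we get
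\[
\min(e_1,e_2)\le(m-1)\max\Big(\frac{n-1}{3m-1},\frac{n-2}{m+1}\Big).
\]
The maximum equals $(n-2)/(m+1)$ when $n\ge4$, and when $n=3$ and $m\ge3$. This is the required exponent.
\end{proof}

\subsection{The endpoint estimate}
The next argument adapts the $L^4$ argument of \cite[Theorem 4]{BGT}; see also \cite{HS}.

\begin{proof}[Proof of Theorem \ref{T:3}]
Take $p=2$, so that $\sigma=1/n\le1/5$, $q<4$ and $\delta\ge3/10$. We show that $\cN_q\lesssim\lambda^{\delta-c}$ in every remaining box, for some $c>0$. Interpolation with $L^\infty L^2$ and summation then give the theorem.

If $\ell>1$ or $\rho^2\ge\lambda$, then $\Theta\le\lambda^{1/2}$, and Lemma \ref{L:BGT} gives the bound $\lambda^{1/4}\log\lambda$. So let $\ell\le1$ and $\rho^2<\lambda$. Then $\ell\le\lambda^{-1/2m}$.

Suppose that the functions $h_\kappa(t)$ have spectrum in $-\kappa^2+[-C\rho^2,C\rho^2]$. We claim that
\begin{equation}\label{E:sq}
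\Big\|\sum h_\kappa\Big\|_{L^q(\R)}\lesssim\lambda^\ep\rho^{2\sigma}\Big\|\Big(\sum|h_\kappa|^2\Big)^{1/2}\Big\|_{L^q(\R)},\qquad 2\le q\le4 .
\end{equation}
For $q=2$ the spectra have bounded overlap. For $q=4$, the spectra of the products $h_\kappa h_{\kappa'}$ overlap $O(\rho^2\lambda^\ep)$ times, because $2\kappa$ is an integer and an integer of size $\lambda^2$ is a sum of two squares in $O(\lambda^\ep)$ ways. For intermediate $q$, interpolate the linear map
\[
(h_\kappa)\mapsto\sum(e^{-it\kappa^2}\varphi)*h_\kappa ,
\]
where $\hat\varphi$ is a bump at scale $\rho^2$ equal to $1$ on $[-C\rho^2,C\rho^2]$. This proves \eqref{E:sq}.

Write $v=e^{-itP}\Pi_{\ell,\rho}f=\sum v_\kappa$. Choose a Schwartz function $\eta$ with $|\eta|\ge1$ on $[0,1]$ and $\hat\eta$ compactly supported, and put $\eta_j=\eta(t/\tau-j)$. Since $|V(\ell)-\kappa^2|\lesssim\rho^2$ and $1/\tau\le\rho^2$, we may apply \eqref{E:sq} to $\eta_jv_\kappa$ at each point $(x,\theta)$. We combine this with H\"older's inequality on each $I_j$, Minkowski's inequality, and Proposition \ref{P:one} with $p_1=q$. With spatial norms taken over $J_\ell\times\Sp^d$, we get
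\[
\|v\|_{L^2L^q}\lesssim\tau^\sigma\lambda^\ep\rho^{2\sigma}\Big(\sum_{j,\kappa}\|\eta_jv_\kappa\|_{L^qL^q}^2\Big)^{1/2}\lesssim\lambda^{\delta+\ep}\rho^{2\sigma}\tau^{(1-\sigma)/2}\|f\|_{L^2}.
\]
Finally,
\[
\rho^{2\sigma}\tau^{(1-\sigma)/2}=\rho^{(5\sigma-1)/2}\ell^{(1-\sigma)/2}\le\ell^{2/5}\le\lambda^{-1/5m}.\qedhere
\]
\end{proof}

\section{The parametrix}\label{S:par}

This section proves Proposition \ref{P:key}. Put $\rho'=K^2\rho$ and $\tau'=\ell/\rho'=K^{-2}\tau$. The hypothesis $\Theta\ge K^2$ implies
\begin{equation}\label{E:scales}
\ell\le1,\qquad \lambda^{-1}\le\tau'\le\ell^2,\qquad \rho'\le\lambda .
\end{equation}
For both values of $\sigma$ we have $p\le q\le4$. Also $\lambda^\delta\tau^{1/p-\sigma}=\Theta^\delta$. By Lemma \ref{L:glue} and H\"older's inequality in $t$, it is enough to prove that, for $\widetilde P$ as in \eqref{E:model} and some $N=N(\ep)$,
\begin{equation}\label{E:goal}
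\|e^{-it\widetilde P}g\|_{L^q([0,2\tau']\times J_\ell\times\Sp^d)}\lesssim K^C\Gamma\lambda^\delta\tau^{1/q-\sigma}\|g\|_{(N)},\qquad g\in L^2_\lambda .
\end{equation}

Let $\xi$ be dual to $x$. The part of $g$ with $|\xi|>\rho'$ has $H^1_xL^2_\theta$ norm $O(\rho K^{2-2N})\|g\|_{(N)}$. The evolution is bounded on $H^1_x$ with norm $O(\lambda)$. By Sobolev embedding in $x$ and $\theta$, this part is negligible for large $N$. We assume from now on that $|\xi|\le\rho'$ on the support of $\hat g$.

\subsection{WKB expansion}
The potential $\widetilde V$ is defined for all real $\kappa\in[\lambda/2,4\lambda]$. Since $\ell\le1$, it satisfies
\[
|\p_x^j\p_\kappa^i(\widetilde V-\kappa^2)|\lesssim\rho^2\ell^{-j}\lambda^{-i}.
\]
Remove the factor $e^{-it\kappa^2}$ and use the variables $t/\tau'$ and $x/\ell$. The equation becomes
\[
ih\p_tv=(-h^2\p_x^2+K^{-4}U(x,\kappa/\lambda))v,\qquad h=1/\ell\rho'\le K^{-2},
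\]
with $U$ bounded together with all its derivatives. For rescaled times in $[-4,4]$, the Hamiltonian flow differs from the free flow by $O(K^{-4})$ in $C^\infty$. There are thus no caustics, and the standard WKB construction \cite[Chapter 10]{Zw} applies. In the original variables, the phase is
\[
S(t,x,\xi,\kappa)=x\xi-t(\xi^2+\kappa^2)+K^{-4}\ell\rho'\,S_1\Big(\frac t{\tau'},\frac x\ell,\frac\xi{\rho'},\frac\kappa\lambda\Big),
\]
and the amplitude is $a_\kappa(t/\tau',x/\ell,\xi/\rho')$. Both $S_1$ and $a_\kappa$ are bounded in $C^\infty$.

Multiply $a_\kappa$ by a compactly supported cutoff in its first two arguments that equals $1$ on $[0,2]\times[-1,1]$, and define
\[
\cU_\kappa G(t,x)=\int_{|\xi|\le\rho'}e^{iS}a_\kappa\,G(\xi)\,d\xi .
\]
These operators are uniformly bounded on $L^2$ at each time. On $[0,2\tau']\times J_\ell$ we have $e^{-it\widetilde P_\kappa}g=\cU_\kappa\hat g$ up to an error that is $O(h^N)$ for any prescribed $N$. Since $h\lesssim\lambda^{-2\ep}$, this error is smaller than any prescribed power of $\lambda$. We call such errors negligible.

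\subsection{Decoupling}
Put $\alpha_j=\max(0,(j+2)\sigma-1)$. We use the theorem of Bourgain and Demeter \cite{BD} in the following form. Divide a bounded cube in $\R^j$ into cubes $Q'$ of side $1/K$. Suppose that $F_{Q'}\in L^q(\R^{1+j})$ has Fourier support in the set of $(\omega,v)$ with $v\in CQ'$ and $|\omega+|v|^2|\le CK^{-2}$. Then
\begin{equation}\label{E:BD}
\Big\|\sum F_{Q'}\Big\|_{L^q}\lesssim K^{\ep+\alpha_j}\Big(\sum\|F_{Q'}\|_{L^q}^2\Big)^{1/2}.
\end{equation}

Let $\zeta=(w,\xi)\in\R^{d'}\times\R$, and let $\gamma$ be a finite complex measure on $\{\lambda\le|w|\le2\lambda,\ |\xi|\le\rho'\}$. For a cube $Q$ define
\[
F_Q(t,x,\theta)=\int_Qe^{i\Phi}a_{|w|}\,b\,d\gamma(\zeta),\qquad \Phi=S(t,x,\xi,|w|)+\phi(\theta,w).
\]
Here $\theta\in\R^{d'}$. With $\chi$ a fixed bump function, we consider two settings.
\begin{itemize}
\item[(A)] $d'=d\ge2$ and $\phi=|w|\Psi(\theta,w/|w|)$, where $\Psi$ is smooth and $\Psi(\theta,\omega)=\theta\cdot\omega+O(|\theta|^2)$. The amplitude is $b=\chi(K^4\theta)b_0(\theta,\zeta)$, where all $\theta$-derivatives of $b_0$ are bounded. Put $D_0=K^4\lambda^{1/2}$.
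\item[(B)] $d'=1$, $\phi=\theta w$ and $b=\chi(\theta/\lambda)$. Put $D_0=K^4\tau'^{-1/2}$.
\end{itemize}
By \eqref{E:scales}, $D_0\ge K^4\tau'^{-1/2}\ge K^4/\ell$ in both settings.

\begin{lemma}\label{L:dec}
Let $Q$ have side $D$, where $D_0\le D\le\lambda/K$, and divide it into cubes $Q'$ of side $D/K$. Then for every $N$
\[
\|F_Q\|_{L^q}\lesssim K^{\ep+\alpha}\Big(\sum\|F_{Q'}\|^2_{L^q}\Big)^{1/2}+O(\lambda^{-N})\|\gamma\|,
\]
with $\alpha=\alpha_{d'+1}$. If $D\ge K\rho'$, this holds with $\alpha=\alpha_{d'}$.
\end{lemma}

\begin{proof}
Fix $\zeta_0=(w_0,\xi_0)\in Q$ with $\lambda\le|w_0|\le2\lambda$ and $|\xi_0|\le\rho'$. We replace $(x,\theta)$ by the coordinates
\[
y=(y_w,y_\xi)=\p_\zeta\Phi(t,x,\theta,\zeta_0).
\]
First, $y_\xi/\ell=x/\ell-2(t/\tau')(\xi_0/\rho')+K^{-4}\p_3S_1$. Hence $x/\ell$ is a function of $(t/\tau',y_\xi/\ell)$ with bounded derivatives. Next, let $\Xi$ be the inverse of $\theta\mapsto\p_w\phi(\theta,w_0)$. This map is the identity in (B), and is $\theta+O(|\theta|^2)$ in (A). Then
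\begin{equation}\label{E:theta}
\theta=\Xi\Big(y_w+2tw_0+K^{-4}\frac{\ell\rho'}\lambda\,R_0\Big(\frac t{\tau'},\frac{y_\xi}\ell\Big)\Big),
\end{equation}
with $R_0$ bounded in $C^\infty$. The change of variables is a diffeomorphism near the support of the amplitude, with Jacobian comparable to $1$.

Let $\cS$ be the class of functions of $(t,y)$ that satisfy, on this support,
\[
|\p_t^i\p_y^\beta h|\lesssim(K^{-4}D^2)^i(K^{-4}D)^{|\beta|}\qquad\text{for all }i,\beta .
\]
It is an algebra, and it is closed under composition with smooth functions. Since $D\ge D_0$, it contains $t/\tau'$, $y_\xi/\ell$ and $x/\ell$. In (B), \eqref{E:theta} shows that $\theta/\lambda\in\cS$. In (A) we have $K^4\lambda\le K^{-4}D^2$ and $K^4\le K^{-4}D$, so \eqref{E:theta} shows that $K^4\theta$, $\lambda^{-1}\p_t\theta$ and $\p_y\theta$ belong to $\cS$. In both settings, therefore, $a_{|w|}b\in\cS$.

Write $v=\zeta-\zeta_0$. Taylor's formula gives
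\[
\Phi(\zeta)=\Phi(\zeta_0)+y\cdot v-t|v|^2+R,
\]
where
\[
R=K^{-4}\ell\rho'\min(1,D/\rho')^2R_1\Big(\frac t{\tau'},\frac{y_\xi}\ell\Big)+\frac{D^2}\lambda R_2(\theta).
\]
Here $R_1$ and $R_2$ are bounded in $C^\infty$, uniformly in $\zeta$. To see this for $R_1$, note that $|\xi-\xi_0|/\rho'$ and $|w-w_0|/\lambda$ are both $O(\min(1,D/\rho'))$, since $\rho'\le\lambda$. In (B), $R_2=0$. In (A), $R_2=O(|\theta|^2)$, so $K^4\nabla R_2\in\cS$. Differentiating once, and using $\ell\rho'/\tau'=\rho'^2$ and $D\le\lambda$, we obtain
\[
\p_tR\in K^{-4}D^2\,\cS,\qquad \p_yR\in K^{-4}D\,\cS .
\]
It follows that $B_\zeta=e^{iR}a_{|w|}b\in\cS$, uniformly in $\zeta$.

Smoothly truncate $B_\zeta$ to $t$-frequencies $O(K^{-2}D^2)$ and $y$-frequencies $O(K^{-2}D)$. Its support has volume $O(\lambda^C)$, so this changes it by $O(\lambda^{-N})$ in $L^q$. After the truncation,
\[
e^{-i\Phi(\zeta_0)}F_{Q'}=\int_{Q'}e^{i(y\cdot v-t|v|^2)}B_\zeta\,d\gamma
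\]
has Fourier support where $v\in C(Q'-\zeta_0)$ and $|\omega+|v|^2|\lesssim K^{-2}D^2$. Here $C(Q'-\zeta_0)$ is the dilate about the center. Parabolic rescaling by $D$ and \eqref{E:BD} with $j=d'+1$ give the first claim.

If $D\ge K\rho'$, then $|v_\xi|\lesssim D/K$ on these supports, so $|\omega+|v_w|^2|\lesssim K^{-2}D^2$. Also, only $O(1)$ of the relevant cubes $Q'$ have a given projection to $w$. Apply \eqref{E:BD} with $j=d'$ for each fixed $y_\xi$, and integrate using Minkowski's inequality.
\end{proof}

We iterate the lemma as follows. Split the support of $\gamma$ into $O(K^C)$ cubes of side $\lambda/K$, at a cost $K^C$. Then apply the lemma until the side drops below $D_0$. There are $O(1/\ep)$ steps, and the factors $K^\ep$ multiply to at most $\lambda^\ep\sim K$.

\subsection{The estimate on a circle}

\begin{lemma}\label{L:circle}
For $2\le q\le4$, with the sums taken over $\lambda\le\kappa<2\lambda$,
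\[
\Big\|\sum_\kappa e^{i\kappa s}\,\cU_\kappa G_\kappa\Big\|_{L^q(\R^2_{t,x}\times[-\pi,\pi]_s)}\lesssim K^C\tau^{1/q-\sigma}\Big(\sum_\kappa\|G_\kappa\|_{L^2}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Use setting (B), with $\theta=s$ and $w=\kappa$. The values of $\kappa$ differ by integers, so the modulus of the sum, and of each of its pieces, is $2\pi$-periodic in $s$. Inserting $\chi(s/\lambda)$ therefore multiplies all the $L^q$ norms by comparable factors $\lambda^{1/q}$, which cancel.

Since $\alpha_1=\alpha_2=0$, iterating Lemma \ref{L:dec} decouples the sum, at a cost $K^C$, into cubes $Q$ of side $D$ with $1\le D\le K^5\tau^{-1/2}$. Let $G_Q$ be the part of $(G_\kappa)$ in $Q$. By the Cauchy--Schwarz inequality, the corresponding piece is $O(D\|G_Q\|)$ in $L^\infty$. By orthogonality in $s$, it is $O(\tau^{1/2}\|G_Q\|)$ in $L^2$. Its $L^q$ norm is thus $O(D^{2\sigma}\tau^{1/q}\|G_Q\|)$. Summing the squares over $Q$ finishes the proof.
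\end{proof}

\subsection{Proof of Proposition \ref{P:key}}
For $n=2$ the harmonics are $e^{\pm ik\theta}$, and \eqref{E:goal} is Lemma \ref{L:circle}. So let $n\ge3$.

By \cite[Lemma 5.1.3]{So2}, every spherical harmonic $Z$ of degree $k$ with $\kappa\sim\lambda$ satisfies
\[
Z(\theta)=\lambda^{(d-1)/2}\int_{\Sp^d}e^{-i\kappa\operatorname{dist}(\theta,\theta')}b_\kappa(\theta,\theta')Z(\theta')\,d\theta'+O(\lambda^{-N})\|Z\|_{L^2}.
\]
The functions $b_\kappa$ are bounded in $C^\infty$ and are supported where the distance lies in a fixed interval $[r_1,r_2]\subset(0,1)$. We have absorbed into $b_\kappa$ the difference $O(1/k)$ between $\kappa$ and the eigenvalue of $\sqrt{-\Delta_{\Sp^d}}$.

Cover $\Sp^d$ by $O(K^C)$ balls of radius $K^{-4}$. Fix one of them, and use normal coordinates for $\theta$ and polar coordinates $\theta'=\exp(r\omega)$ about its center. Then
\[
\Psi(\theta,\omega)=r-\operatorname{dist}(\theta,\exp(r\omega))=\theta\cdot\omega+O(|\theta|^2).
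\]
Apply the representation above to $Z=H_k\hat g(\xi,\cdot)$, and put $G_\kappa(\xi,\omega)=e^{-i\kappa r}H_k\hat g(\xi,\exp(r\omega))$. By the Minkowski and Cauchy--Schwarz inequalities we may freeze $r$. It remains to show, uniformly in $r$, that
\[
F=\lambda^{(d-1)/2}\chi(K^4\theta)\sum_\kappa\int_{\Sp^{d-1}}e^{i\kappa\Psi(\theta,\omega)}\,b_\kappa\;\cU_\kappa[G_\kappa(\cdot,\omega)]\,d\omega
\]
satisfies
\[
\|F\|_{L^q}\lesssim K^C\Gamma\lambda^\delta\tau^{1/q-\sigma}\|G\|,\qquad \|G\|^2=\sum_\kappa\|G_\kappa\|^2_{L^2(d\xi\,d\omega)}.
\]

This is setting (A), with $w=\kappa\omega$. For both values of $\sigma$ we have $\alpha_{n-1}=0$. Also $\alpha_n=0$ if $\sigma=1/(n+2)$, and $\alpha_n=\sigma$ if $\sigma=1/(n+1)$. In the second case the factor $K^\sigma$ occurs only in the steps with $K^4\lambda^{1/2}\le D<K\rho'$, and these factors multiply to $O(K^C\Gamma)$. After the iteration, one more trivial splitting at a cost $K^C$ brings the side below $\lambda^{1/2}$. Thus, up to a negligible error,
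\[
\|F\|_{L^q}\lesssim K^C\Gamma\Big(\sum_Q\|F_Q\|_{L^q}^2\Big)^{1/2},
\]
where the cubes $Q$ have side at most $\lambda^{1/2}$. It now suffices to prove
\begin{equation}\label{E:piece}
\|F_Q\|_{L^q}\lesssim K^C\lambda^\delta\tau^{1/q-\sigma}\|G\|\qquad\text{when $G$ is supported in $Q$.}
\end{equation}

On $Q$, the direction $\omega$ lies in a cap, which we parametrize as $\omega(\eta)$ with $\eta\in\R^{d-1}$ and $|\eta|\lesssim\lambda^{-1/2}$. The functions
\[
s=\Psi(\theta,\omega(0)),\qquad z=\p_\eta\Psi(\theta,\omega(\eta))|_{\eta=0}
\]
are coordinates on a ball of fixed radius about $\theta=0$. We have $\kappa\Psi=\kappa s+\kappa z\cdot\eta+\kappa O(|\eta|^2)$. The last term is bounded together with all its $(s,z)$-derivatives, so we absorb it into the amplitude.

Enlarge $\chi(K^4\theta)$ to a fixed cutoff, and expand the amplitude in a Fourier series in $(s,z)$. The coefficients decay rapidly, uniformly in $\kappa$ and $\eta$, and each one merely multiplies $G$ by a bounded function. We are left with
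\[
\sum_\kappa e^{i\kappa s}\,\cU_\kappa[\widetilde G_\kappa(\cdot,z)],\qquad \widetilde G_\kappa(\xi,z)=\lambda^{(d-1)/2}\int e^{i\kappa z\cdot\eta}G_\kappa(\xi,\eta)\,d\eta .
\]
By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
\|\widetilde G_\kappa(\xi,\cdot)\|_{L^2}\lesssim\|G_\kappa(\xi,\cdot)\|_{L^2},\qquad \|\widetilde G_\kappa(\xi,\cdot)\|_{L^\infty}\lesssim\lambda^{(d-1)/4}\|G_\kappa(\xi,\cdot)\|_{L^2}.
\]
Hence $\|\widetilde G_\kappa(\xi,\cdot)\|_{L^q}\lesssim\lambda^\delta\|G_\kappa(\xi,\cdot)\|_{L^2}$. Apply Lemma \ref{L:circle} for each $z$, take the $L^q_z$ norm, and use Minkowski's inequality. This gives \eqref{E:piece}, and with it \eqref{E:goal}. \qed

\section{Quasimodes}

It remains to prove that the exponents in Theorems \ref{T:1} and \ref{T:2} cannot be lowered. As in \cite{CW,Ch}, we concentrate the data in $|x|\le\mu^{-1}$. In the angular variables we use a packet of Gaussian beams.

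Let $k$ be large and put $\mu=k^{1/(m+1)}$. Fix $g\in C_c^\infty(-1,1)$ with $\|g\|_{L^2}=1$, and set $g_\mu(x)=\mu^{1/2}g(\mu x)$. Write points of $\Sp^d$ as $(\sqrt{1-|z|^2}\,e^{is},z)$ with $z\in\R^{n-2}$. The normalized highest weight harmonics are
\[
Y_k=c_k(1-|z|^2)^{k/2}e^{iks},\qquad c_k\sim k^{(n-2)/4}.
\]
For an integer $1\le L\le\mu$ define
\[
v^0(t)=L^{-1/2}g_\mu(x)\sum_{0\le j<L}e^{-it(\kappa+j)^2}Y_{k+j},\qquad v(t)=e^{-itP}v^0(0).
\]
Then $\|v(0)\|_{L^2}=1$. Since $A^{-2}=1+O(x^{2m})$, we have $\|(P_{\kappa+j}-(\kappa+j)^2)g_\mu\|_{L^2}\lesssim\mu^2$. Duhamel's formula gives
\[
\|v(t)-v^0(t)\|_{L^2}\lesssim\mu^2|t| .
\]

For $0\le t\le\mu^{-2}/4$ consider the set
\[
\Sigma_t=\{|x|\le\mu^{-1},\ |z|\le k^{-1/2},\ |s-2\kappa t|\le1/4L\},
\]
where $s$ is taken modulo $2\pi$. Its measure is comparable to $(\mu L)^{-1}k^{-(n-2)/2}$. On $\Sigma_t$ the relative phases $j(s-2\kappa t)-tj^2$ have size at most $1/2$. Hence $|v^0|\gtrsim L^{1/2}k^{(n-2)/4}|g_\mu|$ there, and $\|v^0(t)\|_{L^2(\Sigma_t)}\gtrsim1$.

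If $c$ is small, $v(t)$ obeys the same lower bound for $0\le t\le c\mu^{-2}$. H\"older's inequality then gives
\[
\|v(t)\|_{L^q(\Sigma_t)}\gtrsim|\Sigma_t|^{-\sigma}\sim k^\delta(\mu L)^\sigma .
\]
Since $A\sim1$ on $\Sigma_t$ and $2/p=n\sigma$, the solution $u=A^{-d/2}v$ satisfies
\[
\|u\|_{L^p([0,T])L^q(M)}\gtrsim k^\delta L^\sigma\mu^{-d\sigma},\qquad \|\langle D_\theta\rangle^su(0)\|_{L^2(M)}\sim k^s .
\]
For $L=1$ the data lie in one eigenspace, and the lower bound is $k^{s_1}$. For $L=\lfloor\mu\rfloor$ the lower bound is comparable to $k^\delta\mu^{-(n-2)\sigma}=k^{s_*}$. Letting $k\to\infty$ completes the proofs of Theorems \ref{T:1} and \ref{T:2}. \qed

\end{document}
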